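\documentclass[12pt,reqno]{article}
\usepackage{mathpazo,amsmath,amssymb,amsthm,geometry,titlesec}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=red!60!black,citecolor=blue!60!black]{hyperref}
\usepackage{xcolor}
\titleformat{\section}{\bfseries\centering}{\thesection}{0.5em}{\MakeUppercase}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bl}{\pmb{\ell}}
\newcommand{\blim}{\pmb{\bar\ell}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{\Large\textbf{A SHORT PROOF THAT SPEED LIMITS ARE ROBUST}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koh and Sanguanmoo (2026) show that an adaptive speed limit gives a regulator the best worst-case payoff against a firm whose learning and preferences are unknown. We give a short proof of this theorem in its full generality, using one state-by-state monotonicity property and one revealed-preference inequality. We also show by example that their companion result on time-consistency does not hold as stated.
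\end{abstract}

A firm that scales up a risky technology may know more than its regulator, and may care less about the downside. \citet{ks2026}, henceforth KS, show that the regulator's best guarantee comes from an \emph{adaptive speed limit}: she computes the path she would follow on her own information, and lets the firm take any path below it. The difficulty is a firm that falls behind the limit. Slowing down changes both what the firm learns and which options it keeps. KS track these effects through six lemmas, two of which are backward inductions over continuation values.

These effects need not be tracked. After rescaling, the firm's payoff is the regulator's payoff plus a \emph{wedge} that rises with the technology level in every state. A firm that falls behind the limit gives up part of this wedge. Since it could have followed the limit, it falls behind only if the regulator's payoff rises by at least the amount given up. This proves the main theorem of KS with no added assumptions (Theorem~\ref{thm:robust}). The only outside result we use is optional sampling.

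KS also state that, with finitely many technology levels, the speed limit is the unique robust mechanism that is time-consistent. We do not reprove this second result, because both of its parts can fail under their assumptions (Proposition~\ref{prop:tc}).

\medskip
\textbf{Related literature.} The model and Theorem~\ref{thm:robust} are due to KS, who build on the one-period analysis of \citet{ks2024}. We keep their upper bound and their scaling constant. The closest earlier argument is also theirs. Their Lemma~3 compares the two players' conditional expected payoffs at ordered stopping levels, by a change of measure in each state, Jensen's inequality, and secant bounds. In the course of studying time-consistency on finite level spaces, they sum this comparison along a path and combine it with the agent's optimality (Lemma~7 and the first half of Lemma~8). Our contribution is to make the comparison on realized payoffs, before any expectation is taken. This removes the change of measure and Jensen's inequality, and it proves the theorem on any compact level space without continuation values.

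The ingredients are familiar. A monotone wedge is an increasing-differences condition in the sense of \citet{topkis1978}. Bounding the principal's payoff by an affine function of the agent's, and then appealing to an action known to be available, is the method of \citet{carroll2015}. See \citet{frankel2014} and \citet{agh2026} for other max-min foundations of delegation rules.

\section{Model}

We restate the model of KS.

\paragraph{Payoffs}
Dates are $t=1,\dots,T$ and the discount factor is $\beta\in(0,1)$. Technology levels lie in a compact set $\mathcal L\subset\mathbb R_+$ that contains $0$. A principal (she) and an agent (he) share a prior over a state $\theta\in\{0,1\}$. Her flow payoff $v(\theta,l)$ is continuously differentiable in $l$, vanishes at $l=0$, and is strictly increasing in $l$ if $\theta=1$ and strictly decreasing if $\theta=0$. His flow payoff is $u=g\circ v$, where $g$ is increasing and convex, $g(0)=0$, and the right derivative
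\[
c:=\partial_+g(0)
\]
is positive. Let $V(\mu,l)$ and $U(\mu,l)$ be the expectations of $v$ and $u$ when $\theta=1$ has probability $\mu$. The set of all such $U$ is $\mathbb U$.

\paragraph{Learning}
A \emph{field} $\F=(\F_{l,t})$ is a right-continuous family of $\sigma$-algebras that increases in both indices. The principal has a fixed field $\G$. The agent's field belongs to the set $\mathbb F$ of fields with $\F_{l,t}\supseteq\G_{l,t}$ for all $(l,t)$. His belief is $\mu_{l,t}=\E[\theta\mid\F_{l,t}]$, taken right-continuous in $l$. An \emph{$\F$-path} is an a.s.\ nondecreasing sequence $\bl=(\ell_1,\dots,\ell_T)$ of $\mathcal L$-valued stopping levels, meaning that $\{\ell_t\le l\}\in\F_{l,t}$ for all $(l,t)$. We write $\F_{\ell_t,t}$ for the stopped $\sigma$-algebra. The principal and the agent value a path at
\[
P(\bl):=\E\sum_{t=1}^T\beta^{t-1}V(\mu_{\ell_t,t},\ell_t),
\qquad
A(\bl):=\E\sum_{t=1}^T\beta^{t-1}U(\mu_{\ell_t,t},\ell_t).
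\]

\paragraph{Mechanisms}
At date $t$, a mechanism $\phi$ charges the agent a $\G_{\ell_t,t}$-measurable transfer $\phi_t(\ell_1,\dots,\ell_t)\in\mathbb R\cup\{+\infty\}$. Let $\Gamma^\phi(\bl)$ be the discounted sum of these transfers. The set $\Phi$ consists of the mechanisms whose transfers are lower semicontinuous where finite and whose finite totals are uniformly integrable.

\paragraph{Robustness problems}
The agent maximizes $A(\bl)-\E\,\Gamma^\phi(\bl)$ over $\F$-paths, and $\bl^*(\phi,\F,U)$ denotes his largest optimal path. A mechanism is \emph{learning-robust} for a given $U$ if it solves
\begin{equation}
\sup_{\phi\in\Phi}\ \inf_{\F\in\mathbb F}\ P\big(\bl^*(\phi,\F,U)\big), \tag{L}\label{eq:L}
\end{equation}
and \emph{dually-robust} if it solves
\begin{equation}
\sup_{\phi\in\Phi}\ \inf_{\F\in\mathbb F,\ U\in\mathbb U}\ P\big(\bl^*(\phi,\F,U)\big). \tag{D}\label{eq:D}
\end{equation}

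\section{Robust Speed Limits}

\begin{definition}[Direct control and the speed limit]\label{def:limit}
Let $\blim$ be a solution of the \emph{direct control problem} of maximizing $P$ over $\G$-paths. The \emph{adaptive speed limit} $\phi^*$ charges $0$ at date $t$ if $\ell_t\le\bar\ell_t$, and $+\infty$ otherwise.\footnote{We have $\phi^*\in\Phi$, since $\{\bar\ell_t<l\}\in\G_{l,t}$ and all finite transfers are zero. As in KS, the paths $\blim$ and $\bl^*$ are part of the statement of the problem; we use nothing about how they are constructed.}
\end{definition}

\begin{theorem}[KS, Theorem 1]\label{thm:robust}
The mechanism $\phi^*$ solves \eqref{eq:L} for every $U\in\mathbb U$, and it solves \eqref{eq:D}. Each of these problems has value $P(\blim)$.
\end{theorem}

The proof is in Appendix~\ref{app:proofs}. The gap between $g$ and its supporting line at zero grows as we move away from zero in either direction. Scaling up moves $v$ away from zero in both states, so the wedge $u-cv$ rises with the level whatever the state. Hence every path $\bl$ below the limit satisfies
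\begin{equation}\label{eq:key}
c\,\big[P(\bl)-P(\blim)\big]\ \ge\ A(\bl)-A(\blim).
\end{equation}
The agent is free to follow $\blim$, so the right side is nonnegative at the path he chooses. The principal therefore gets at least $P(\blim)$. No mechanism guarantees more, because the agent might know only what she knows.

\section{Time-Consistency}

A \emph{decision history} records a date, the past levels, and the current level.

\begin{definition}[Time-consistency]
After a decision history, one continuation mechanism \emph{dominates} another if it gives the principal a weakly higher continuation payoff, conditional on her information, for every $(\F,U)$, and a strictly higher one for some $(\F,U)$. A mechanism is \emph{time-consistent} if its continuation is undominated after every decision history.
\end{definition}

Theorem~2 of KS asserts that when $\mathcal L$ is finite, $\phi^*$ is time-consistent, and that no other dually-robust mechanism is, up to additive constants. We give two examples. In both, $\mathcal L=\{0,1\}$ and $v(\theta,l)=(2\theta-1)l$, and we say that the agent \emph{adopts} when he moves to level $1$.

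\begin{example}[Two robust and time-consistent mechanisms]\label{ex:two}
Let $T=2$ and $\beta=1/2$. At either level, the principal knows nothing at date $1$ and sees a signal $s\in\{+,-\}$ at date $2$. The joint distribution is
\[
\begin{array}{c|cc}
 & s=+ & s=-\\\hline
\theta=1 & 4/9 & 1/9\\
\theta=0 & 2/9 & 2/9
\end{array}
\]
Under direct control, adopting at once yields $3/18$ and waiting yields at most $2/18$. So $\blim=(1,1)$ and $\phi^*$ never charges anything. Let $\psi$ charge $+\infty$ for the path $(0,1)$ when $s=-$, and nothing otherwise.
\end{example}

\begin{example}[A dominated speed limit]\label{ex:dom}
Let $T=1$ and $\Pr(\theta=1)=1/3$. The principal knows nothing at level $0$ and observes $\theta$ at level $1$. Then $\bar\ell_1=0$, so $\phi^*$ prohibits adoption.
\end{example}

\begin{proposition}\label{prop:tc}
(i) In Example~\ref{ex:two}, $\phi^*$ and $\psi$ are both dually-robust and time-consistent, and they give the principal different payoffs for some $(\F,U)$. (ii) In Example~\ref{ex:dom}, $\phi^*$ is not time-consistent.
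\end{proposition}

The proof is in Appendix~\ref{app:proofs}. In their Lemma~13, KS describe the speed limit differently from Definition~\ref{def:limit}, re-solving the direct control problem from wherever the agent stands. In Example~\ref{ex:two} the re-solved limit is exactly $\psi$, so uniqueness fails under either description. In Example~\ref{ex:dom} the two descriptions agree at the initial history, which is where $\phi^*$ is dominated.

The gap is that being robust and being undominated are different properties. The proof of Lemma~12 in KS infers that a continuation which misses the best guarantee is dominated. But in Example~\ref{ex:two}, allowing adoption after a bad signal misses the best guarantee and is still undominated, since it is the ideal policy for a well-informed, aligned agent.

\section{Discussion}

The proof of Theorem~\ref{thm:robust} uses convexity only to find a $c>0$ for which $u-cv$ is nondecreasing in the level. Any bounded payoffs with this property would do. Nor does tie-breaking matter: by \eqref{eq:key}, an agent who comes within $\varepsilon$ of his optimum under $\phi^*$ leaves the principal at least $P(\blim)-\varepsilon/c$. The argument does need all paths to face the same state, so it does not cover the extension sketched in Section~4 of KS, where the state changes at a rate that depends on the level.

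Proposition~\ref{prop:tc} does not bear on the one-period results of \citet{ks2024}. Example~\ref{ex:two} needs two dates, and Example~\ref{ex:dom} uses conclusive news, which that paper excludes and KS allow. We have not determined whether the re-solved speed limit is always time-consistent when the principal's news is never conclusive.

\begin{thebibliography}{9}
\bibitem[Alonso et~al.(2026)]{agh2026}
Alonso, R., T. Gan, and J. Hu (2026): ``Robust Delegation,'' arXiv:2612.19784.

\bibitem[Carroll(2015)]{carroll2015}
Carroll, G. (2015): ``Robustness and Linear Contracts,'' \emph{American Economic Review}, 105, 536--563.

\bibitem[Frankel(2014)]{frankel2014}
Frankel, A. (2014): ``Aligned Delegation,'' \emph{American Economic Review}, 104, 66--83.

\bibitem[Koh and Sanguanmoo(2024)]{ks2024}
Koh, A. and S. Sanguanmoo (2024): ``Robust Technology Regulation,'' arXiv:2408.17398.

\bibitem[Koh and Sanguanmoo(2026)]{ks2026}
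Koh, A. and S. Sanguanmoo (2026): ``Technology Speed Limits,'' arXiv:2606.01424.

\bibitem[Revuz and Yor(1999)]{ry1999}
Revuz, D. and M. Yor (1999): \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer.

\bibitem[Topkis(1978)]{topkis1978}
Topkis, D. M. (1978): ``Minimizing a Submodular Function on a Lattice,'' \emph{Operations Research}, 26, 305--321.
\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Fix $\F\in\mathbb F$ and $U\in\mathbb U$. Flow payoffs are bounded, so $P$ and $A$ are finite.

\step{Step 1: Beliefs drop out.}
By optional sampling, $\mu_{\ell_t,t}=\E[\theta\mid\F_{\ell_t,t}]$ along any $\F$-path.\footnote{If $M_l=\E[X\mid\mathcal H_l]$ is a bounded right-continuous martingale and $\ell$ is a bounded stopping time, then $M_\ell=\E[X\mid\mathcal H_\ell]$ \citep[Theorem II.3.2]{ry1999}. We apply this at a fixed date, holding the filtration and the belief constant across any gaps in $\mathcal L$.} Since $\ell_t$ is $\F_{\ell_t,t}$-measurable and $V$ and $U$ are affine in the belief, iterated expectations give
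\begin{equation}\label{eq:realized}
P(\bl)=\E\sum_{t=1}^T\beta^{t-1}v(\theta,\ell_t),
\qquad
A(\bl)=\E\sum_{t=1}^T\beta^{t-1}u(\theta,\ell_t).
\end{equation}
In particular, $P(\blim)$ does not depend on $\F$.

\step{Step 2: The wedge is monotone.}
The convex function $w(x):=g(x)-cx$ is minimized at $0$, because $c$ is a subgradient of $g$ there. So $w$ is nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$. Now $v(0,\cdot)$ decreases from $0$ and $v(1,\cdot)$ increases from $0$. Hence $u-cv=w\circ v$ is nondecreasing in $l$ in both states. By \eqref{eq:realized}, every $\F$-path $\bl\le\blim$ satisfies $A(\bl)-cP(\bl)\le A(\blim)-cP(\blim)$, which is \eqref{eq:key}.

\step{Step 3: Revealed preference.}
The transfers of $\phi^*$ are nonnegative, zero along $\blim$, and infinite above $\blim$. Since $\G\subseteq\F$, the agent can follow $\blim$ and obtain $A(\blim)$. His optimal path $\bl^*$ therefore satisfies $\bl^*\le\blim$ a.s.\ and $A(\bl^*)\ge A(\blim)$. By \eqref{eq:key}, $P(\bl^*)\ge P(\blim)$.\footnote{Positivity of $c$ is automatic when $g$ is strictly increasing. If one allows $c=0$, then \eqref{eq:key} shows that $\blim$ is itself the largest optimal path, and the conclusion is the same.}

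\step{Step 4: The upper bound.}
Take any $\phi\in\Phi$ and any $U$. When $\F=\G$, the agent chooses a $\G$-path, so the principal gets at most $P(\blim)$. Thus \eqref{eq:L} and \eqref{eq:D} have value at most $P(\blim)$, and by Step~3, $\phi^*$ attains it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tc}]
\emph{Part (i).} The mechanism $\psi$ has the three properties listed at the start of Step~3 above, so it is dually-robust, as is $\phi^*$. For time-consistency, fix $\phi\in\{\phi^*,\psi\}$. We show that any continuation that does weakly better than $\phi$ for every $(\F,U)$ gives the agent the same incentives as $\phi$, and so never does strictly better. Once the level is $1$ there is only one continuation path, so we need only consider histories at level $0$.

We use two families of preferences, each indexed by $\eta>0$. An \emph{aligned} agent has $g(x)=\eta x$, and a \emph{biased} agent has $g(x)=\eta\max\{x,3x\}$. Every field below is the same at both levels and depends only on $(\theta,s)$.

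\step{Step 1: The initial history.}
Call the paths $(1,1)$, $(0,1)$ and $(0,0)$ \emph{now}, \emph{late} and \emph{never}. They pay $3/2$, $1/2$ and $0$ times the flow payoff at level $1$. Let $\chi$ do weakly better than $\phi$ for every $(\F,U)$. Its total transfer on each of the three paths depends only on $s$. We test $\chi$ against three agents.

(a) An aligned agent learns $(\theta,s)$ at date $1$. Under $\phi$ he chooses \emph{now} if $\theta=1$ and \emph{never} if $\theta=0$. This is the principal's unique best outcome, so $\chi$ must induce it for every $\eta$. For each $s$, some path must then have a finite transfer, since otherwise the largest optimal path would be \emph{now} in both states. Letting $\eta\to0$ shows that \emph{now} and \emph{never} both carry the smallest transfer given $s$. Subtracting this amount does not affect incentives. So we may assume that $\chi$ charges only a tax $x_s\in[0,\infty]$ on \emph{late}.

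(b) An aligned agent learns nothing at date $1$ and learns $(\theta,s)$ at date $2$. Adopting at once is worth $3/18$ to the principal. The agent instead waits, and adopts if $\theta=1$ and adoption is allowed. The principal gets $5/18$ under $\phi^*$ and $4/18$ under $\psi$, so the two mechanisms differ. Under $\chi$ with $\eta$ small, the agent does not choose \emph{late} after any signal with $x_s>0$. The principal thus gets at most $3/18$ if $x_+>0$, and at most $4/18$ if $x_->0$. Hence $x_+=0$, and if $\phi=\phi^*$ then also $x_-=0$.

(c) Let $\phi=\psi$. A biased agent learns at date $1$ whether $(\theta,s)=(1,+)$, and also sees $s$ at date $2$. On the event $(1,+)$ he chooses \emph{now} under both $\psi$ and $\chi$. Off this event, \emph{now} contributes $\frac32\eta(3-4)/9<0$ to his expected payoff, and \emph{late} after $s=+$ is a sure loss. Choosing \emph{late} after $s=-$ contributes $\eta/18-x_-/3$ under $\chi$. If $x_-$ is finite, he takes this option for large $\eta$, whereas under $\psi$ he chooses \emph{never}. This costs the principal $1/18$. Hence $x_-=\infty$.

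In both cases $\chi$ gives the same incentives as $\phi$.

\step{Step 2: Date 2, level 0.}
Fix $s$. The principal's belief is $2/3$ or $1/3$, so both states remain possible. Suppose first that $\phi$ charges nothing after $s$. An aligned agent who knows $\theta$ then adopts exactly when $\theta=1$. As in (a), any weakly better continuation must charge the same finite amount for adopting and for abstaining.

In the remaining case, $\phi=\psi$ and $s=-$, so adoption is prohibited and the principal gets $0$. Take a biased agent with $\F=\G$. Adoption is worth $\eta/3$ to him and $-1/3$ to her. For large $\eta$ he adopts, unless adopting carries an infinite transfer and abstaining a finite one. So any weakly better continuation also prohibits adoption. This proves part (i).

\medskip
\emph{Part (ii).} Under $\phi^*$ the principal always gets $0$. Let $\chi$ charge $+\infty$ for adopting when $\theta=0$, and nothing otherwise. Then $\chi\in\Phi$, because $\theta$ is $\G_{1,1}$-measurable. The agent can secure $0$ by abstaining, so he adopts in state $0$ with probability zero. The principal therefore gets at least $0$ for every $(\F,U)$, and she gets $1/3$ when the agent knows $\theta$ at level $0$. Thus $\chi$ dominates $\phi^*$ at the initial history.
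\end{proof}

\end{document}
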